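\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\hN}{\widehat N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the moment formula for chaoses\\ with regular moment growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meller recently proved two-sided moment estimates for decoupled chaoses of
every order in symmetric variables with log-concave tails or, more generally,
with regular moment growth. We give a short self-contained proof. It is a
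single induction on the order, based on one truncated entropy inequality.
It uses no factorization of the variables, no tensors of higher order, no
comparison of weak and strong moments, and no previously known case of the
theorem. It also proves more: the corresponding two-sided tail estimates need
only a fourth moment. Regularity is used only to integrate them.
\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $X^j=(X_i^j)_{i\le n}$, $j\in[d]=\{1,\dots,d\}$, where all the variables
$X_i^j$ are independent and symmetric. For $I\subseteq[d]$, an
\emph{$I$-array} is a real array with one index $i_j\in[n]$ for each $j\in I$.
An $\varnothing$-array is a number. We write $\ip\cdot\cdot$ and $|\cdot|$ for
the Euclidean inner product and norm of arrays. The decoupled chaos of a
$[d]$-array $A$ is
\[
 S_A=\ip{A}{X^1\otimes\dots\otimes X^d}
    =\sum_{i_1,\dots,i_d}a_{i_1,\dots,i_d}X^1_{i_1}\cdots X^d_{i_d}.
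\]
For $t\ge0$ put
\[
 N_i^j(t)=-\log\PP(|X_i^j|\ge t)\in[0,\infty],\qquad
 \hN_i^j(t)=\begin{cases}t^2,&t\le1,\\ N_i^j(t),&t>1.\end{cases}
\]

A \emph{marked block} is a pair $(I,s)$ with $s\in I\subseteq[d]$. Fixing the
index $i_s$ cuts an $I$-array $x$ into \emph{rows} $x_1,\dots,x_n$. Set
\[
 \cB_{I,s}(p)=\Big\{x:\ \sum_i\hN_i^s(|x_i|)\le p\Big\}.
\]
Let $\pi$ be a partition of a set $U\subseteq[d]$ into marked blocks.
A \emph{$p$-test} on $U$ of type $\pi$ is a $U$-array
\[
 y=\bigotimes_{(I,s)\in\pi}x^I,\qquad x^I\in\cB_{I,s}(p),
\]
with $y=1$ if $U=\varnothing$. For a $U$-array $B$ define
\[
 \Phi_{\pi,p}(B)=\sup\{|\ip By|:\ y\text{ is a $p$-test of type }\pi\},
 \qquad \Phi_p(B)=\max_\pi\Phi_{\pi,p}(B).
\]
For a partition $\mathcal J$ of $[d]$, the norm $\|A\|^N_{\mathcal J,p}$ of
Adamczak and Lata{\l}a \cite{AL} is the sum of $\Phi_{\pi,p}(A)$ over all
markings $\pi$ of $\mathcal J$. There are at most $d^d$ marked partitions, so
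\begin{equation}\label{eq:maxsum}
 \Phi_p(A)\le\sum_{\mathcal J}\|A\|^N_{\mathcal J,p}\le d^d\,\Phi_p(A).
\end{equation}

\begin{theorem}[{Meller \cite[Theorems 1.1 and 1.2]{Me26}}]\label{thm:moments}
Suppose that one of the following conditions holds for all $i,j$.
\begin{itemize}
\item[\textup{(LC)}] $N_i^j$ is convex and $\inf\{t\ge0:N_i^j(t)\ge1\}=1$.
\item[\textup{(RG)}] All moments of $X_i^j$ are finite, $\|X_i^j\|_2=1/e$, and
 $\|X_i^j\|_{2q}\le K\|X_i^j\|_q$ for all $q\ge1$.
\end{itemize}
Then for every $[d]$-array $A$ and every $p\ge2$,
\[
 C^{-1}\sum_{\mathcal J}\|A\|^N_{\mathcal J,p}\le\|S_A\|_p
 \le C\sum_{\mathcal J}\|A\|^N_{\mathcal J,p}.
\]
Here $C$ depends only on $d$ under \textup{(LC)}, and only on $d,K$ under
\textup{(RG)}.
\end{theorem}

\subsection{Previous work}

For log-concave tails, the case $d=1$ is due to Gluskin and Kwapie\'n
\cite{GK} and the case $d=2$ to Lata{\l}a \cite{La99}. Lata{\l}a \cite{La06}
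treated Gaussian chaoses of all orders, and Aden-Ali \cite{AA} found an
elementary proof of the Gaussian upper bound. Adamczak and Lata{\l}a \cite{AL}
proved the lower bound under (LC) for all $d$, and the upper bound for $d\le3$
and for exponential variables. Meller \cite{Me19} treated (RG) for $d=2$.

The only proof of the full theorem that I know is the one in \cite{Me26}.
Zhao's later extension to Banach spaces \cite{Zhao} takes
Theorem~\ref{thm:moments} as an input. The upper bound in \cite{Me26} is
obtained in three stages.
\begin{enumerate}
\item For tails $e^{-N(t^2)}$ with $N$ convex, it is proved by Gaussian
 smoothing, convex duality, and the comparison of weak and strong moments
 from \cite{La96}.
\item A variable satisfying (LC) is compared with a product of two such
 variables. This gives a tensor of order $2d$. Its partition norms are reduced
 to those of $A$ using both bounds for Rademacher chaoses.
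\item A variable satisfying (RG) is compared with a product of $m=m(K)$
 variables satisfying (LC), by results of \cite{Me19}. A second reduction
 handles the resulting tensor of order $md$.
\end{enumerate}
The lower bounds there rest on \cite{AL} and on the case $d=1$.

\subsection{What is new}

We replace the three stages by one argument, applied directly to the given
variables. It needs only that, for some $L\ge1$ and all $i,j$,
\begin{equation}\tag{H}\label{eq:H}
 \E|X_i^j|\ge1/L,\qquad \E(X_i^j)^4\le L,\qquad
 N_i^j(t)\ge1+\log t\quad(t>1).
\end{equation}
The last condition is a normalization: by Markov's inequality it holds whenever
$\E|X_i^j|\le1/e$. Thus, after rescaling, \eqref{eq:H} covers all symmetric
variables of bounded kurtosis.

\begin{theorem}\label{thm:tails}
Assume \eqref{eq:H}. There is $C=C(d,L)$ such that for every $[d]$-array $A$
and every $p\ge1$,
\begin{align}
 \PP\big(|S_A|>C\,\Phi_{Cp}(A)\big)&\le e^{-p},\label{eq:upper}\\
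 \PP\big(|S_A|\ge C^{-1}\Phi_p(A)\big)&\ge e^{-Cp}.\label{eq:lower}
\end{align}
\end{theorem}

Under (LC) or (RG) one has $\Phi_{2p}\le C\Phi_p$, and
Theorem~\ref{thm:moments} follows by integration (Section~\ref{sec:moments}).
Under those conditions Theorem~\ref{thm:tails} is also in \cite{Me26}.
For general $d$ and without regularity it appears to be new; see \cite{HM} for
sums of independent variables and \cite{KL} for moments of chaoses with
log-convex tails. Note that it determines the logarithm of the tail only up to
constant factors, so it does not give the exponent of a polynomial tail.

As in \cite{La06,AL}, we contract $A$ with one vector $X^j$ at a time. As in
\cite{AA,Me26}, we bound the resulting supremum by adding noise to the tests and
using the entropy inequality. This is the PAC-Bayesian method, and its
combination with truncation is familiar from robust statistics \cite{CG,AZ}.
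Two new devices make the reductions of \cite{Me26} unnecessary.
\begin{itemize}
\item We add to the truncated sum a quadratic term weighted by $1+N(|X|)$.
 The same entropy inequality then bounds the truncated sum and shows that the
 large terms come from a vector that is itself a test
 (Lemma~\ref{lem:linear}).
\item We give the Gaussian noise in each row a random variance with a polynomial
 tail. Moving a row a long distance $r$ then costs entropy of order $\log r$
 instead of $r^2$, and $\log r\le N(r)$ by \eqref{eq:H}
 (Proposition~\ref{prop:step}).
\end{itemize}

\section{Notation and standard tools}

Until Section~\ref{sec:moments} we assume \eqref{eq:H}. Unless stated
otherwise, $c,C$ are positive constants that depend only on $d,L$ and may change
from line to line. For $p\ge1$ the set $\cB_{I,s}(p)$ is bounded and contains
the Euclidean unit ball. Hence $\Phi_p$ is a norm, nondecreasing in $p$.
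If $B$ is a $U$-array and $y$ is an $I$-array with $I\subseteq U$, then $B[y]$
is the $(U\setminus I)$-array obtained by summing $B$ against $y$ over the
indices in $I$.

\paragraph{Entropy.}
The relative entropy $D(\rho\|\mu)=\int\log\frac{d\rho}{d\mu}\,d\rho$ satisfies
the chain rule and does not increase when the same map is applied to both
measures. For bounded $F$, Jensen's inequality gives the entropy inequality
\begin{equation}\label{eq:entropy}
 \int F\,d\rho\le D(\rho\|\mu)+\log\int e^F\,d\mu .
\end{equation}

\paragraph{Fourth moments.}
Call a random vector $V$ \emph{$\kappa$-moderate} if
$\E\ip bV^4\le\kappa(\E\ip bV^2)^2<\infty$ for all $b$. Linear maps preserve
this property. We write $\|V\|_2=(\E|V|^2)^{1/2}$.

\begin{lemma}\label{lem:four}
\begin{itemize}
\item[\textup{(a)}] If $V$ is $\kappa$-moderate, then
 $\PP(|V|\ge\frac12\|V\|_2)\ge\frac1{2\kappa}$, and so
 $\|V\|_2\le4\kappa\,\E|V|$.
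\item[\textup{(b)}] If $V_1,\dots,V_n$ are independent, symmetric and
 $\kappa$-moderate, with $\kappa\ge3$, then $x+(V_1,\dots,V_n)$ is
 $\kappa$-moderate for every deterministic $x$.
\item[\textup{(c)}] If $V$ is $\kappa$-moderate, $V'$ is $\kappa'$-moderate, and
 they are independent, then $V\otimes V'$ is $\kappa\kappa'$-moderate.
\end{itemize}
\end{lemma}

\begin{proof}
The triangle inequality in $L_2$, applied to the squared coordinates of $V$,
gives $\E|V|^4\le\kappa(\E|V|^2)^2$. So (a) is the Paley--Zygmund inequality for
$|V|^2$. For independent symmetric real $\xi_i$ with variances $v_i$,
\[
 \E\Big(a+\sum_i\xi_i\Big)^4
 =a^4+\sum_i\E\xi_i^4+6a^2\sum_iv_i+6\sum_{i<k}v_iv_k,
\]
which gives (b). For (c), write $\E_{V'}\ip b{V\otimes V'}^2=|TV|^2$ with $T$
linear. Then
$\E\ip b{V\otimes V'}^4\le\kappa'\,\E|TV|^4\le\kappa\kappa'(\E|TV|^2)^2$.
\end{proof}

\section{A uniform bound for linear forms}

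In this section $X=(X_\ell)_{\ell\le n}$ is one of the vectors $X^j$, and we
drop the superscript. For $\sigma\in[0,\infty)^n$ put
\[
 \varphi_q(\sigma)=\sup\Big\{\sum_\ell\sigma_\ell z_\ell:\
       z_\ell\ge0,\ \sum_\ell\hN_\ell(z_\ell)\le q\Big\}.
\]

\begin{lemma}\label{lem:linear}
For each $\kappa\ge1$ there is $C_0=C_0(\kappa,L)\ge1$ with the following
property. Let $p\ge1$, $M>0$, and let $\mu$ be a probability measure on $\R^n$.
On an event of probability at least $1-e^{-p}$,
\[
 \Big|\int\ip Xh\,d\rho(h)\Big|\le3C_0M
\]
simultaneously for all $\kappa$-moderate laws $\rho$ on $\R^n$ such that
\[
 D(\rho\|\mu)\le p\quad\text{and}\quad\varphi_{C_0p}(\sigma)\le M,
 \qquad\text{where }\sigma_\ell=\Big(\int h_\ell^2\,d\rho\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Rescaling $h$, we may assume $M=p$. Let
\[
 \psi(t)=\max(-1,\min(t,1)),\qquad W_\ell=1+N_\ell(|X_\ell|).
\]

\emph{The event.}
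The set $\{u\ge0:N_\ell(u)\ge t\}$ is empty or a half-line, and each of its
points has $\PP(|X_\ell|\ge u)\le e^{-t}$. Thus
$\PP(N_\ell(|X_\ell|)\ge t)\le e^{-t}$, and $\E e^{2W_\ell/3}\le3e^{2/3}$.
For $t\in\R$ put
\[
 f_\ell^\pm(t)=\pm\psi(tX_\ell)+\tfrac14W_\ell\,\psi(tX_\ell)^2 .
\]
We have $|f_\ell^\pm(t)|\le(1+W_\ell/4)|\psi(tX_\ell)|$ and
$\psi(tX_\ell)^2\le\psi(t)^2(1+X_\ell^2)$. Since $e^u\le1+u+u^2e^{|u|}$, it
follows that, with an absolute constant $C$,
\[
 e^{f_\ell^\pm(t)}\le1\pm\psi(tX_\ell)+C\psi(t)^2(1+X_\ell^2)e^{W_\ell/3}.
\]
By symmetry $\E\psi(tX_\ell)=0$. So Cauchy--Schwarz and \eqref{eq:H} give
$\E e^{f_\ell^\pm(t)}\le e^{C_1\psi(t)^2}$ with $C_1=C_1(L)>0$. Put
\[
 F^\pm(h)=\sum_\ell\big(f_\ell^\pm(h_\ell)-C_1\psi(h_\ell)^2\big),\qquad
 Z=\int\big(e^{F^+}+e^{F^-}\big)\,d\mu .
\]
By independence and Fubini's theorem, $\E Z\le2$. Hence, with probability at
least $1-e^{-p}$, all $W_\ell$ are finite and $Z\le2e^p$. Fix $X$ in this event.
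Set $C_0=32\kappa(3+C_1)$, and let $\rho$ be as in the statement.

\emph{The truncated sum.}
First, $R^2:=\sum_\ell\psi(\sigma_\ell)^2\le p$. Otherwise the vector
$z_\ell=\sqrt p\,\psi(\sigma_\ell)/R\in[0,1]$ would give
$\varphi_p(\sigma)\ge\sqrt p\,R>p$. Also
$\int\psi(h_\ell)^2d\rho\le\min(1,\sigma_\ell^2)=\psi(\sigma_\ell)^2$.
The functions $F^\pm$ are bounded, and \eqref{eq:entropy} gives
$\int F^\pm d\rho\le3p$. Therefore
\begin{equation}\label{eq:both}
 \Big|\sum_\ell\int\psi(h_\ell X_\ell)\,d\rho\Big|
 +\frac14\sum_\ell W_\ell\int\psi(h_\ell X_\ell)^2\,d\rho\le(3+C_1)p .
\end{equation}
By Lemma~\ref{lem:four}(a), $\rho(|h_\ell|\ge\sigma_\ell/2)\ge1/(2\kappa)$.
Thus $\int\psi(h_\ell X_\ell)^2d\rho\ge\psi(\sigma_\ell X_\ell)^2/(8\kappa)$,
and \eqref{eq:both} yields
\begin{equation}\label{eq:budget}
 \sum_\ell W_\ell\min(1,\sigma_\ell^2X_\ell^2)\le C_0p .
\end{equation}

\emph{The truncation error.}
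Let $T=\{\ell:\sigma_\ell|X_\ell|>1\}$. Since $|u-\psi(u)|\le\min(u^2,|u|)$,
\[
 \sum_\ell\int|h_\ell X_\ell-\psi(h_\ell X_\ell)|\,d\rho
 \le\sum_{\ell\notin T}\sigma_\ell^2X_\ell^2+\sum_{\ell\in T}\sigma_\ell|X_\ell| .
\]
The first sum on the right is at most $C_0p$, by \eqref{eq:budget} and
$W_\ell\ge1$. Again by \eqref{eq:budget},
\[
 \sum_{\ell\in T}\hN_\ell(|X_\ell|)\le\sum_{\ell\in T}W_\ell\le C_0p ,
\]
so the second sum is at most $\varphi_{C_0p}(\sigma)\le p$. Together with
\eqref{eq:both}, this bounds $|\int\ip Xh\,d\rho|$ by
$(3+C_1)p+C_0p+p\le3C_0p$.
\end{proof}

\section{The upper bound}

\begin{proposition}\label{prop:step}
For every $[d]$-array $A$ with $d\ge1$, and every $p\ge1$,
\[
 \PP\big(\Phi_p(A[X^d])>C\,\Phi_{Cp}(A)\big)\le d^de^{-p}.
\]
\end{proposition}

\begin{proof}
We may assume $A\ne0$. Let $A_1,\dots,A_n$ be the slices of $A$ along its last
index, so that $A[X^d]=\sum_\ell X_\ell^dA_\ell$. Fix a marked partition $\pi$
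of $[d-1]$. By the union bound, it suffices to show that
$\Phi_{\pi,p}(A[X^d])\le C\Phi_{Cp}(A)$ with probability at least $1-e^{-p}$.

For a marked block $(I,s)$ and an $I$-array $x$, let $\theta(x)$ be the random
$I$-array with rows
\[
 \theta(x)_i=x_i+\sqrt{(1+|x_i|^2)\,\tau_i}\;G_i .
\]
Here the $G_i$ are standard Gaussian arrays, $\PP(\tau_i>t)=t^{-3}$ for $t\ge1$,
and all of these are independent. Note that $\E\tau_i=3/2$ and $\E\tau_i^2=3$.
For a $p$-test $y=\bigotimes x^I$ of type $\pi$, let $\rho_y$ be the law of
\[
 h=\Big(\big\langle A_\ell,\ \textstyle\bigotimes_{(I,s)\in\pi}\theta(x^I)
      \big\rangle\Big)_{\ell\le n},
\]
with independent noise in different blocks. Let $\mu$ be this law when all
$x^I=0$. Since $\E\theta(x)=x$,
\begin{equation}\label{eq:mean}
 \int\ip{X^d}h\,d\rho_y(h)=\ip{A[X^d]}y .
\end{equation}
We check the three hypotheses of Lemma~\ref{lem:linear} for $\rho_y$.

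\emph{1. Fourth moments.}
The array $\sqrt{\tau_i}\,G_i$ is $4$-moderate, because
$3\E\tau_i^2/(\E\tau_i)^2=4$. By Lemma~\ref{lem:four}(b) and (c), $\rho_y$ is
$4^d$-moderate.

\emph{2. Entropy.}
Consider a row $x_i$ of length $r$. The law of its variance $v=(1+r^2)\tau_i$
has density $(1+r^2)^3\ind_{\{v\ge1+r^2\}}$ with respect to the law of $\tau_i$.
Given $v$, the relative entropy of $\mathcal N(x_i,v\,\mathrm{Id})$ with respect
to $\mathcal N(0,v\,\mathrm{Id})$ is $r^2/(2v)$. By the chain rule, the relative
entropy of $\theta(x)_i$ with respect to $\theta(0)_i$ is at most
\[
 3\log(1+r^2)+\frac{r^2}{2(1+r^2)}\le6\hN_i^s(r).
\]
Indeed, the left side is at most $6r^2$ for $r\le1$, and at most $6(1+\log r)$
for $r>1$. Summing over rows and blocks gives $D(\rho_y\|\mu)\le6dp$.

\emph{3. Second moments.}
Let $\sigma_\ell^2=\E h_\ell^2$, and define $\varphi_q$ using $X^d$. We claim
that
\begin{equation}\label{eq:sigma}
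 \varphi_q(\sigma)\le C\,\Phi_q(A)\qquad\text{for all }q\ge p .
\end{equation}
As in \cite{AA,Me26}, the indices left uncontracted by the noise will be merged
with the last index. The row lengths will form singleton blocks, as they do in
\cite[Section 5]{Me26}.

For $x\in\cB_{I,s}(p)$ let $\tilde x=(\varepsilon_i|x_i|)_{i\le n}$, with
independent random signs $\varepsilon_i$. We regard $\tilde x$ as an
$\{s\}$-array; it always lies in $\cB_{\{s\},s}(p)$. For an $I$-array $b$,
\[
 \E\ip b{\theta(x)}^2=\ip bx^2+\tfrac32\sum_i(1+|x_i|^2)|b_i|^2 .
\]
Summing over any further indices, we get for every $U$-array $B$ with
$U\supseteq I$
\[
 \E|B[\theta(x)]|^2=|B[x]|^2+\tfrac32|B|^2+\tfrac32\,\E|B[\tilde x]|^2 .
\]
Apply this to each block of $\pi$ in turn. The result is
$\sigma_\ell^2\le(3/2)^d\sum_\alpha\E|A_\ell[y^\alpha]|^2$. Here $y^\alpha$ runs
over the $3^{|\pi|}$ products obtained from $y$ by keeping each factor $x^I$,
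deleting it, or replacing it by $\tilde x^I$, with independent signs in
different blocks. For every value of the signs, $y^\alpha$ is a $p$-test on a
subset of $[d-1]$. By Lemma~\ref{lem:four}(b) and (c), $y^\alpha$ is
$3^d$-moderate, so Lemma~\ref{lem:four}(a) gives
\begin{equation}\label{eq:L1}
 \sigma_\ell\le C\sum_\alpha\E|A_\ell[y^\alpha]| .
\end{equation}
Now let $z_\ell\ge0$ with $\sum_\ell\hN_\ell^d(z_\ell)\le q$, and let $y'$ be any
$p$-test on a set $U\subseteq[d-1]$. Let $w$ be a $([d]\setminus U)$-array whose
$\ell$th row along the index $i_d$ has length $z_\ell$ and the direction of
$A_\ell[y']$ (any direction if $A_\ell[y']=0$). Then
$w\in\cB_{[d]\setminus U,\,d}(q)$, so $y'\otimes w$ is a $q$-test on $[d]$.
Hence
\[
 \sum_\ell z_\ell\,|A_\ell[y']|=\ip A{y'\otimes w}\le\Phi_q(A).
\]
Take $y'=y^\alpha$, average over the signs and use \eqref{eq:L1}. This proves
\eqref{eq:sigma}.

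Finally, apply Lemma~\ref{lem:linear} to $X^d$ with $\kappa=4^d$, with $6dp$ in
place of $p$, and with $M=C\Phi_{6dC_0p}(A)$. Neither $\mu$ nor $M$ depends on
$y$. By \eqref{eq:mean}, with probability at least $1-e^{-p}$ we have
$|\ip{A[X^d]}y|\le3C_0M$ for all $p$-tests $y$ of type $\pi$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Put $A^{(d)}=A$ and $A^{(k-1)}=A^{(k)}[X^k]$ for $k=d,\dots,1$. Then $A^{(k)}$ is
a $[k]$-array independent of $X^k$, and $\Phi_p(A^{(0)})=|S_A|$. Let $C\ge1$ be
a constant for which Proposition~\ref{prop:step} holds in all orders $k\le d$.
Apply the proposition conditionally to each $A^{(k)}$, at level $C^{k-1}p$.
Outside an event of probability at most $d^{d+1}e^{-p}$,
\[
 |S_A|=\Phi_p(A^{(0)})\le C\,\Phi_{Cp}(A^{(1)})\le\dots\le C^d\,\Phi_{C^dp}(A).
\]
Replacing $p$ by $(1+\log d^{d+1})p$ removes the factor $d^{d+1}$.
\end{proof}

\section{The lower bound}

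We work block by block as in \cite{AL}, using an explicit change of measure.
Write $X^I=\bigotimes_{j\in I}X^j$. By \eqref{eq:H} and Lemma~\ref{lem:four},
every $X^I$ is $\kappa$-moderate with $\kappa=(3L^5)^d$.

\begin{lemma}\label{lem:tilt}
Let $x\in\cB_{I,s}(p)$ and let $b$ be an $I$-array. There is a function $f\ge0$
of $(X^j)_{j\in I}$ such that
\[
 \E f=1,\qquad\E f^2\le e^{2p},\qquad\ip b{\E[fX^I]}\ge c\,|\ip bx| .
\]
\end{lemma}

\begin{proof}
Let $r_i=|x_i|$ and
\[
 g_i(t)=\begin{cases}1+r_i\operatorname{sgn}t,&r_i\le1,\\
        2e^{N_i^s(r_i)}\ind_{\{t\ge r_i\}},&r_i>1.\end{cases}
\]
By symmetry and \eqref{eq:H}, $\E g_i(X_i^s)=1$ and
$\E[X_i^sg_i(X_i^s)]\ge r_i/L$. The second moment of $g_i(X_i^s)$ is at most
$1+r_i^2$ in the first case and equals $2e^{N_i^s(r_i)}$ in the second. In both
cases it is at most $e^{2\hN_i^s(r_i)}$.

Write $\ip b{X^I}=\sum_iX_i^sY_i$, where $Y_i=\ip{b_i}{X^{I\setminus\{s\}}}$.
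By orthogonality, $\|Y_i\|_2\ge L^{-d}|b_i|$, so Lemma~\ref{lem:four}(a) gives
$\E|Y_i|\ge c|b_i|$. Let $\eta_i=1$ if $Y_i\ge0$ and $\eta_i=-1$ otherwise, and
put $f=\prod_ig_i(\eta_iX_i^s)$. The vector $(\eta_iX_i^s)_i$ has the law of
$X^s$ and is independent of $(Y_i)_i$. Hence $\E f=1$, $\E f^2\le e^{2p}$, and
\[
 \E\big[f\ip b{X^I}\big]=\sum_i\E|Y_i|\;\E[X_i^sg_i(X_i^s)]
 \ge c\sum_i|b_i|\,r_i\ge c\,|\ip bx| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Choose a $p$-test $y=\bigotimes x^I$ with $|\ip Ay|\ge\Phi_p(A)/2$. Replace its
factors $x^I$, one at a time, by the deterministic arrays $\E[f_IX^I]$ from
Lemma~\ref{lem:tilt}. At each step take for $b$ the contraction of $A$ with the
current other factors. Each step loses at most a constant factor in $|\ip Ay|$.
Different blocks involve independent variables, so $f=\prod_If_I$ satisfies
\[
 \E f=1,\qquad\|f\|_2\le e^{dp},\qquad
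 m:=\E\big[f|S_A|\big]\ge\big|\big\langle A,\textstyle\bigotimes_I\E[f_IX^I]
   \big\rangle\big|\ge c\,\Phi_p(A).
\]
Let $E=\{|S_A|\ge m/2\}$. If $m\le\|S_A\|_2$, then $\PP(E)\ge1/(2\kappa)$ by
Lemma~\ref{lem:four}(a). Otherwise $m>0$ and $\|S_A\|_4\le\kappa^{1/4}m$, and
H\"older's inequality gives
\[
 m/2\le\E\big[f|S_A|\ind_E\big]\le e^{dp}\,\kappa^{1/4}m\;\PP(E)^{1/4}.
\]
In both cases $\PP(E)\ge e^{-4dp}/(16\kappa)\ge e^{-Cp}$. This completes the
proof of Theorem~\ref{thm:tails}.
\end{proof}

\section{From tails to moments}\label{sec:moments}

It remains to record an elementary property of the one-dimensional laws.
Statements of this kind are well known (see \cite{LS,Me19}); we include a proof.

\begin{lemma}\label{lem:doubling}
Under \textup{(LC)} or \textup{(RG)}, condition \eqref{eq:H} holds, and there is
$\Lambda\ge2e$ such that $\Phi_{2p}(A)\le\Lambda^d\Phi_p(A)$ for all $A$ and
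$p\ge1$. The constants $L,\Lambda$ are absolute under \textup{(LC)} and depend
only on $K$ under \textup{(RG)}.
\end{lemma}

\begin{proof}
Drop the indices. We first prove \eqref{eq:H} together with
\begin{equation}\label{eq:doubling}
 N(\Lambda t)\ge2N(t)\qquad(t>1).
\end{equation}

Under (LC), $N(t)/t$ is nondecreasing, which gives \eqref{eq:doubling} with
$\Lambda=2e$. Since $N\ge1$ on $(1,\infty)$, it also gives
$N(t)\ge t\ge1+\log t$ for $t>1$. Hence
$\E X^4\le1+\int_1^\infty4t^3e^{-t}\,dt\le25$. Since $N<1$ on $[0,1)$, we have
$\E|X|\ge1/e$.

Under (RG), we have $K\ge1$, $1/(eK)\le\E|X|\le1/e$ and $\|X\|_4\le K/e$, so
\eqref{eq:H} holds. Let $t>1$ and $q=N(t)\ge1$; we may assume $q<\infty$. Put
$\beta=3\log(2K)$ and $r=\max(1,q/\beta)$. Then $\|X\|_r\le2t$. This is clear if
$r=1$. If $r>1$, it follows from the Paley--Zygmund inequality for $|X|^r$:
\[
 \PP\big(|X|\ge\tfrac12\|X\|_r\big)\ge\tfrac14K^{-2r}\ge(2K)^{-2r}
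 =e^{-2q/3}>\PP(|X|\ge t).
\]
Let $k=\lceil\log_2(2\beta)\rceil$. Then $2q\le2^kr$, so $\|X\|_{2q}\le2K^kt$.
Markov's inequality gives \eqref{eq:doubling} with $\Lambda=2eK^k$.

Next, $\hN(\Lambda t)\ge2\hN(t)$ for all $t\ge0$. For $t>1$ this is
\eqref{eq:doubling}, and for $t\le1/\Lambda$ it is clear. For
$1/\Lambda<t\le1$ we have $\hN(\Lambda t)\ge1+\log(\Lambda t)$. This is at least
$1$, and at least $2$ when $t\ge1/2$, so it is at least $2t^2$.
Consequently $\cB_{I,s}(2p)\subseteq\Lambda\,\cB_{I,s}(p)$. A test has at most
$d$ factors, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We may assume $A\ne0$. By Lemma~\ref{lem:doubling}, Theorem~\ref{thm:tails}
applies; let $C\ge1$ be its constant. From \eqref{eq:lower},
\[
 \|S_A\|_p\ge C^{-1}e^{-C}\,\Phi_p(A).
\]
For the upper bound put $M=C\Phi_{Cp}(A)$. By \eqref{eq:upper} at level $2^kp$
and Lemma~\ref{lem:doubling}, $\PP(|S_A|>\Lambda^{dk}M)\le e^{-2^kp}$ for all
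integers $k\ge0$. Since
\[
 |S_A|\le M+\sum_{k\ge0}\Lambda^{d(k+1)}M\,\ind_{\{|S_A|>\Lambda^{dk}M\}},
\]
Minkowski's inequality and Lemma~\ref{lem:doubling} give
\[
 \|S_A\|_p\le M\Big(1+\sum_{k\ge0}\Lambda^{d(k+1)}e^{-2^k}\Big)
 \le C(d,L,\Lambda)\,\Phi_p(A).
\]
Together with \eqref{eq:maxsum}, this proves the theorem.
\end{proof}

\end{document}
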